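\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathscr H}
\newcommand{\MM}{\mathscr M}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The middle prime factor: mean value via Fibonacci numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rotg\'e and Tenenbaum on the average
of the logarithm of the middle prime factor, with a smaller error term. The
sum is compared with a count of factorisations, which is evaluated by means of
Fibonacci numbers. No information on integers with a prescribed number of
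prime factors is needed.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Le th\'eor\`eme de Rotg\'e et Tenenbaum sur la moyenne du logarithme du facteur
premier m\'edian re\c coit ici une preuve courte, qui en am\'eliore le reste.
Elle repose sur un d\'enombrement de factorisations o\`u interviennent les
nombres de Fibonacci.
\end{abstract}

\section{Introduction and statement of the result}

Let $\nu$ be either $\omega$, the number of distinct prime factors, or
$\Omega$, the number of prime factors with multiplicity. List the $\nu(n)$
prime factors of an integer $n\geq2$ in non-decreasing order. The
\emph{middle prime factor} $p_\nu(n)$ is the entry of rank
$\lceil\nu(n)/2\rceil$, and $p_\nu(1):=1$. We write $P^+(n)$ and $P^-(n)$ for
the largest and smallest prime factors of $n$, with $P^+(1):=1$ and
$P^-(1):=\infty$, and $\tau(n)$ for the number of its divisors. The letters
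$p,q$ are reserved for primes, $\gamma$ is Euler's constant, and $\log_k$ is
the $k$-fold iterated logarithm. Our subject is the sum
\[
S_\nu(x):=\sum_{n\leq x}\log p_\nu(n)\qquad(x\geq3).
\]
Its main term involves the Euler product
\[
\HH_\nu(z):=\prod_p\Big(1-\frac1p\Big)^z\sum_{k\geq0}\frac{z^{\nu(p^k)}}{p^k}
\qquad(0<z<1)
\]
and the positive constants
\begin{equation}\label{constants}
\varphi:=\frac{1+\sqrt5}2,\qquad
A_\nu:=\frac{\varphi\,\e^{-\gamma}\HH_\nu(1/\varphi)}{\sqrt5\,\Gamma(\varphi)}.
\end{equation}

McNew, Pollack and Singha Roy \cite[Th.~2.6]{MPS} found that
$S_\Omega(x)\sim A_\Omega x(\log x)^{1/\varphi}$, with relative error
$O\big((\log_3x)^{3/2}/\sqrt{\log_2x}\big)$. Rotg\'e and Tenenbaum
\cite[Th.~1.1]{RT} then proved, for both choices of $\nu$, that
\begin{equation}\label{RT}
S_\nu(x)=A_\nu x(\log x)^{1/\varphi}\big\{1+O\big((\log x)^{-1/250}\big)\big\}
\qquad(x\geq3).
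\end{equation}
Both proofs fix the middle prime and the number of prime factors on each side
of it. They count the resulting integers with the help of Alladi's uniform
estimates \cite{Alladi}, and then sum over restricted ranges of the two
parameters. We give a shorter argument, which yields the following.

\begin{theorem}\label{main}
Let $\nu\in\{\omega,\Omega\}$. Then
\begin{equation}\label{result}
S_\nu(x)=A_\nu x(\log x)^{1/\varphi}+O\big(x(\log x)^{\sqrt2-1}\log_2x\big)
\qquad(x\geq3).
\end{equation}
\end{theorem}

Since $1/\varphi-(\sqrt2-1)=0.2038\ldots$, this contains \eqref{RT}, with
$1/5$ in place of $1/250$.

By Mertens' formula, $\e^\gamma\log p$ is close to $\sum_{P^+(c)<p}1/c$. This
suggests comparing $\e^\gamma S_\nu(x)$ with
\begin{equation}\label{defT}
T(x):=\#\{(n,c):\ n,c\geq1,\ nc\leq x,\ P^+(c)<p_\nu(n)\},
\end{equation}
which we do in Section~2. In Section~3 we group the pairs $(n,c)$ by their
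product. A product of $k\geq1$ distinct primes arises from exactly $F_{k+1}$
pairs, where $F_{k+1}$ is a Fibonacci number; this accounts for the golden
ratio. The analytic inputs are Mertens' estimates, the prime number theorem,
the standard upper bound \eqref{upper}, and the mean value of $z^{\nu(n)}$ at
the single real point $z=1/\varphi$.

\section{Reduction to a counting problem}

We use Mertens' estimates in the form
\[
\sum_{p\leq t}\frac1p=\log_2t+O(1),\quad
\sum_{p\leq t}\frac{\log p}p\ll\log t,\quad
\prod_{p\leq t}\Big(1-\frac1p\Big)^{-1}=\e^\gamma\log t+O(1)\qquad(t\geq2),
\]
and the prime number theorem in the form
\begin{equation}\label{PNT}
\vartheta(t):=\sum_{p\leq t}\log p=t+O\big(t/(\log 2t)^2\big)\qquad(t\geq1).
\end{equation}
We also need \cite[Th.~III.3.5]{Ten}: if $f\geq0$ is multiplicative, with
$f(p)\leq K$ for all $p$ and $\sum_p\sum_{k\geq2}f(p^k)(\log p^k)/p^k\leq K$,
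then
\begin{equation}\label{upper}
\sum_{n\leq t}f(n)\ll_K\frac t{\log t}\sum_{n\leq t}\frac{f(n)}n
\ll_K\frac t{\log t}\exp\bigg\{\sum_{p\leq t}\frac{f(p)}p\bigg\}\qquad(t\geq2).
\end{equation}

For $y\geq1$, write $n=ab$ with $P^+(a)\leq y<P^-(b)$, and put
$\delta_y(n):=\nu(b)-\nu(a)$. This function is additive. The inequality
$p_\nu(n)>y$ means that $\nu(a)<\nu(n)/2$, so
\begin{equation}\label{criterion}
p_\nu(n)>y\iff\delta_y(n)\geq1.
\end{equation}
Let $\MM_y:=\{m\geq2:\delta_y(m)\geq0\}$, and set
\[
N(t,y):=\#\{n\leq t:p_\nu(n)>y\},\qquad M(t,y):=\#\{m\leq t:m\in\MM_y\}.
\]
In the next two lemmas we assume that $x\geq3$ and $2\leq y\leq x$, and we
write
\[
B:=(\log x)^{\sqrt2}/(\log y)^2.
\]
Note that $B\log y\geq1$. All implied constants are absolute.

The first lemma is an instance of Rankin's method; a similar weight occurs in
the proof of \cite[Lemme~2.3]{RT}.

\begin{lemma}\label{rankin}
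For $0<t\leq x$, we have $N(t,y)\leq M(t,y)\ll Bt$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{criterion}. For the second we may
assume $t>y$, since otherwise $M(t,y)=0$. Let $\varrho:=1+\sqrt2$, so that
$\varrho-1/\varrho=2$. The multiplicative function $f:=\varrho^{\delta_y}$ is
at least $1$ on $\MM_y$. It satisfies $f(2^k)\leq1$ and $f(p^k)\leq\varrho^k$.
As $\varrho<3$, we may apply \eqref{upper} with an absolute $K$, and obtain
\[
M(t,y)\ll\frac t{\log t}(\log y)^{1/\varrho}\Big(\frac{\log t}{\log y}\Big)^\varrho
=\frac{t(\log t)^{\sqrt2}}{(\log y)^2}\leq Bt.\qedhere
\]
\end{proof}

The second lemma says that $N(t,y)/t$ varies slowly with $t$. It is an
analogue of the Lipschitz estimates for multiplicative functions (see
\cite{Elliott,GHS}). The proof passes to a logarithmic mean by inserting a
factor $\log n$, a device of Chebyshev developed by Wirsing \cite{Wirsing}.

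\begin{lemma}\label{slow}
For all $c\geq1$, we have
\[
\frac{N(x,y)}c-N\Big(\frac xc,y\Big)\ll\frac{Bx\log(cy)}{c\log x}.
\]
\end{lemma}

\begin{proof}
If $c>x$, this follows from Lemma~\ref{rankin}. Assume $c\leq x$, and let
$1\leq t\leq x$. For $n\leq t$, the quantities
\[
\log t-\sum_{p\|n}\log p=\log\frac tn+\sum_{p^k\|n,\ k\geq2}\log p^k
\]
are non-negative, and their sum is $O(t)$. Summing over the integers counted
by $N(t,y)$ therefore gives
\begin{equation}\label{cheb}
N(t,y)\log t=\sum_{\substack{mp\leq t,\ p\nmid m\\ \delta_y(mp)\geq1}}\log p+O(t).
\end{equation}
We compare this sum with
\begin{equation}\label{model}
\sum_{\substack{mp\leq t\\ m\in\MM_y}}\log p
=\sum_{\substack{m\leq t\\ m\in\MM_y}}\vartheta\Big(\frac tm\Big).
\end{equation}
The pairs with $m=1$ or $p\mid m$ contribute at most
$\vartheta(t)+t\sum_p(\log p)/p^2\ll t$ to either sum. Consider the other
pairs. If $p>y$, then $\delta_y(mp)=\delta_y(m)+1$, so the two sums have the
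same terms. If $p\leq y$, then $\delta_y(mp)=\delta_y(m)-1$, so $m\in\MM_y$ in
both sums; by Lemma~\ref{rankin}, these terms contribute at most
\[
\sum_{p\leq y}M(t/p,y)\log p\ll Bt\log y.
\]

Now insert \eqref{PNT} into \eqref{model}. For $j\geq0$, the range
$t/2^{j+1}<m\leq t/2^j$ contains $O(Bt/2^j)$ elements of $\MM_y$, and each of
them produces an error $O(2^j/(j+1)^2)$. The total error is $O(Bt)$. Hence
\eqref{cheb} becomes
\begin{equation}\label{logmean}
\frac{N(t,y)}t\log t=\sum_{\substack{m\leq t\\ m\in\MM_y}}\frac1m+O(B\log y)
\qquad(1\leq t\leq x).
\end{equation}

Subtract the case $t=x/c$ of \eqref{logmean} from the case $t=x$. By
Lemma~\ref{rankin}, each dyadic range adds $O(B)$ to the sum over $m$, so the
range $x/c<m\leq x$ adds $O(B\log 2c)$. By the same lemma, replacing
$\log(x/c)$ with $\log x$ on the left costs $O(B\log c)$. Thus
\[
\bigg\{\frac{N(x,y)}x-\frac{N(x/c,y)}{x/c}\bigg\}\log x\ll B\log(cy).\qedhere
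\]
\end{proof}

\begin{proposition}\label{transfer}
For $x\geq3$, we have
\[
\e^\gamma S_\nu(x)=T(x)+O\big(x(\log x)^{\sqrt2-1}\log_2x\big).
\]
\end{proposition}

\begin{proof}
Mertens' product formula gives $\sum_{P^+(c)<p}1/c=\e^\gamma\log p+O(1)$. Take
$p=p_\nu(n)$ and sum over $2\leq n\leq x$. This gives the first of the
formulae
\[
\e^\gamma S_\nu(x)=\sum_{c\geq1}\frac{N(x,P^+(c))}c+O(x),\qquad
T(x)=\sum_{c\geq1}N\Big(\frac xc,P^+(c)\Big);
\]
the second restates \eqref{defT}. The terms with $c=1$ agree, and those with
$P^+(c)>x$ vanish. Applying Lemma~\ref{slow} to the others, we get
\[
\e^\gamma S_\nu(x)-T(x)\ll x+x(\log x)^{\sqrt2-1}
\sum_{p\leq x}\frac1{(\log p)^2}\sum_{P^+(c)=p}\frac{\log(cp)}c.
\]
On writing $c=pd$, the inner sum becomes
\[
\frac1p\sum_{P^+(d)\leq p}\frac{2\log p+\log d}d
=\frac1p\prod_{q\leq p}\Big(1-\frac1q\Big)^{-1}
\bigg\{2\log p+\sum_{q\leq p}\frac{\log q}{q-1}\bigg\}\ll\frac{(\log p)^2}p.
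\]
The result follows, since $\sum_{p\leq x}1/p\ll\log_2x$.
\end{proof}

\section{Grouping by the product}

We have $T(x)=\sum_{n\leq x}R(n)$, where
\[
R(n):=\#\{c\mid n:\ P^+(c)<p_\nu(n/c)\}.
\]
To evaluate $R(n)$ we use the classical diagonal sums of Pascal's triangle,
\[
u_j:=\sum_{0\leq\ell\leq j/2}\binom{j-\ell}\ell\qquad(j\in\mathbb Z).
\]
They satisfy $u_0=u_1=1$ and $u_j=u_{j-1}+u_{j-2}$ for $j\geq2$. Hence
$u_j=F_{j+1}=\{\varphi^{j+1}-(-1/\varphi)^{j+1}\}/\sqrt5$ for $j\geq0$, while
$u_j=0$ for $j<0$. In both cases,
\begin{equation}\label{binet}
u_j=\frac{\varphi^{j+1}}{\sqrt5}+O(1)\qquad(j\in\mathbb Z).
\end{equation}

\begin{lemma}\label{fibonacci}
Suppose that $n=ab$, where $b$ is squarefree and $P^+(a)<P^-(b)$. Then
\[
R(n)=\frac\varphi{\sqrt5}\sum_{d\mid n}\varphi^{-\nu(d)}+O\big(\tau(a)\big).
\]
\end{lemma}

\begin{proof}
Write $b=q_1\cdots q_k$ with $q_1<\dots<q_k$ and $k\geq0$. The divisors $c$ of
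$a$ contribute at most $\tau(a)$ to $R(n)$. Any other divisor $c$ of $n$ has
$P^+(c)=q_r$ for some $r$, and then
\[
\frac nc=d\prod_{i\in J}q_i\prod_{r<i\leq k}q_i
\qquad\text{with }d\mid a,\quad J\subseteq\{1,\dots,r-1\}.
\]
Put $I:=J\cup\{r\}$. The map $c\mapsto(d,I)$ is a bijection from these
divisors onto the pairs formed by a divisor of $a$ and a non-empty subset of
$\{1,\dots,k\}$. We have
\[
\delta_{q_r}(n/c)=(k-r)-(\nu(d)+|I|-1).
\]
So, by \eqref{criterion}, $c$ is counted by $R(n)$ if and only if
\[
\max I\leq j-|I|,\qquad\text{where }j:=k-\nu(d).
\]
For given $d$, the number of such sets $I$ of size $\ell\geq1$ is
$\binom{j-\ell}\ell$ if $\ell\leq j/2$, and zero otherwise. Summing over
$\ell$ and $d$ and using \eqref{binet}, we obtain
\[
R(n)=\sum_{d\mid a}\big\{u_{k-\nu(d)}+O(1)\big\}
=\frac\varphi{\sqrt5}\,\varphi^k\sum_{d\mid a}\varphi^{-\nu(d)}+O\big(\tau(a)\big).
\]
Finally, $\varphi^k=(1+1/\varphi)^k=\sum_{d\mid b}\varphi^{-\nu(d)}$, and the
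lemma follows by multiplicativity.
\end{proof}

\begin{proposition}\label{count}
For $x\geq3$, we have
\[
T(x)=\frac{\varphi x}{\sqrt5}\sum_{d\leq x}\frac{\varphi^{-\nu(d)}}d+O(x).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{fibonacci} to each $n\leq x$. If $n$ is squarefree, take
$a=1$. Otherwise, let $p$ be the largest prime with $p^2\mid n$, and let $a$
be the largest divisor of $n$ with $P^+(a)\leq p$. Then
$\tau(a)\leq3\tau(a/p^2)$, and each divisor $d$ of $a/p^2$ satisfies
$P^+(d)\leq p$ and $p^2d\mid n$. The error terms therefore add up to
\[
\ll x+\sum_p\sum_{P^+(d)\leq p}\frac x{p^2d}\ll x+x\sum_p\frac{\log p}{p^2}\ll x.
\]
The main terms add up to
$(\varphi/\sqrt5)\sum_{d\leq x}\varphi^{-\nu(d)}\lfloor x/d\rfloor$, and
removing the integer parts costs $O(x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For fixed $0<z<1$, Selberg's formula (\cite{Selberg}; see also
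\cite[Ch.~II.6]{Ten}) states that
\[
\sum_{d\leq t}z^{\nu(d)}=\frac{\HH_\nu(z)}{\Gamma(z)}\,t(\log t)^{z-1}
+O\big(t(\log t)^{z-2}\big)\qquad(t\geq2).
\]
Since $\int_2^\infty(\log t)^{z-2}\,\mathrm dt/t$ converges, partial summation
gives
\[
\sum_{d\leq x}\frac{z^{\nu(d)}}d=\frac{\HH_\nu(z)}{\Gamma(1+z)}(\log x)^z+O(1).
\]
Take $z=1/\varphi$, so that $1+z=\varphi$. By Proposition~\ref{count} and
\eqref{constants},
\[
T(x)=\frac{\varphi\,\HH_\nu(1/\varphi)}{\sqrt5\,\Gamma(\varphi)}\,x(\log x)^{1/\varphi}+O(x)
=\e^\gamma A_\nu x(\log x)^{1/\varphi}+O(x).
\]
Substituting this into Proposition~\ref{transfer} gives \eqref{result}.\qed

\end{document}
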